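\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{\sc Minimax detection of a Brownian drift change with an unknown exponential prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Shiryaev--Roberts procedure is exactly minimax for detecting the appearance of a drift $\mu$ in a Brownian motion, if the change time has a zero-modified exponential law with unknown parameters and the mean time to false alarm must be at least $\gamma$.
Banerjee and Moustakides conjectured that, with a suitable head start, this happens for every $\gamma$.
We show that their conjecture holds if and only if $\mu^2\gamma/2\le\gamma_0$, where $\gamma_0\approx 29.4$ is the root of an explicit equation.
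Above this threshold, no Shiryaev--Roberts procedure with a deterministic head start is minimax.

\medskip\noindent
{\bf AMS (2020) Subject Classifications.} Primary 62L10; secondary 60G40, 62C20, 60J60.
\end{abstract}

\section{Introduction}

The quickest detection of a change in the drift of a Brownian motion is one of the basic problems of sequential analysis.
Its study began with Shiryaev \cite{Sh63}, and an account can be found in the book by Peskir and Shiryaev \cite{PS}.
The optimal procedure depends on what is assumed about the change time.

In the Bayesian formulation, the change time has a known exponential law, possibly with an atom at the origin.
Letting the rate of this law tend to zero leads to the procedure of Shiryaev \cite{Sh63} and Roberts \cite{Ro}.
Its optimality for the improper uniform prior was studied by Feinberg and Shiryaev \cite{FS}.

A second formulation, due to Lorden \cite{Lo}, takes the worst case over the change time and over the observations that precede it.
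Here the CUSUM procedure is optimal, as shown by Moustakides \cite{Mo} in discrete time, and by Beibel \cite{Be} and Shiryaev \cite{Sh96} for Brownian motion.

A third formulation, due to Pollak \cite{Po}, takes the worst case over the change time only.
For this criterion, Moustakides, Polunchenko and Tartakovsky \cite{MPT} proposed to start the Shiryaev--Roberts statistic from a positive value, called a head start.
This procedure is known to be asymptotically optimal (Tartakovsky, Pollak and Polunchenko \cite{TPP}), and exactly optimal in a special discrete-time model (Polunchenko and Tartakovsky \cite{PT}).

Our subject is the intermediate formulation of Banerjee and Moustakides \cite{BM}, which keeps Shiryaev's prior but treats its two parameters $\pi$, $\lambda$ as unknown.
That is, one looks for a stopping time $S$ minimizing
\begin{equation}\label{criterion}
J(S)=\sup_{\pi,\lambda}\ \E^{\pi,\lambda}\left[S-\nu^+\mid S>\nu\right],
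\end{equation}
where $\nu$ is the change time, subject to the mean time to false alarm being at least $\gamma$.

Banerjee and Moustakides found a lower bound for \eqref{criterion} and a head start $r_*$ which is the natural candidate to attain it.
They reduced the optimality of the corresponding Shiryaev--Roberts procedure to one inequality: a certain discounted integral functional of a one-dimensional diffusion, whose integrand changes sign, should keep the same sign for all discount rates.
They stated this inequality as a conjecture and supported it by numerical computations.
As far as we know, it has remained open.

We show that the conjecture is true up to an explicit value of $\gamma$ and false beyond it.
In the first range, this gives the exact solution of problem \eqref{criterion}.
In the second range, we show that no other deterministic head start restores optimality, but we do not identify a minimax rule.

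The main difficulty is to control all discount rates at once, up to the critical value of $\gamma$.
We do it with one non-negative test function, which does not depend on the rate.
It is built from solutions of the associated differential equation that have a double zero.
Guerra, Nunes and Oliveira \cite{GNO} use the global sign of such solutions, written through the positive fundamental solution, in optimal stopping with integral criteria, and we use the same representation.

The rest of the text has five sections.
The detection problem is defined in Section \ref{S setting}, and the formulas we need are collected in Section \ref{S background}.
The results are stated in Section \ref{S results}, illustrated in Section \ref{S examples}, and proved in Section \ref{S proofs}.

\section{Problem setting}\label{S setting}

Fix $\mu\ne0$.
For $t\in[0,\infty]$, let $P_t$ be a probability under which the observed process $X$ is such that $X_s-\mu(s-t)^+$ is a standard Brownian motion, and let $\E_t$ be the corresponding expectation.
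Stopping times refer to the filtration of $X$, enlarged at time zero by an independent uniform variable, so that randomization is allowed.
Given $\gamma>0$, the admissible set is
\[
\cT_\gamma=\{S \text{ stopping time}:\ \E_\infty S\ge\gamma\}.
\]

With probability $\pi\in[0,1[$ the change time $\nu$ is negative, and the observations follow $P_0$.
Otherwise $\nu$ is exponential with rate $\lambda>0$, and given $\nu=t$ the observations follow $P_t$.
Set
\[
n_S(\lambda)=\int_0^\infty e^{-\lambda t}\,\E_t(S-t)^+dt,
\qquad
d_S(\lambda)=\int_0^\infty e^{-\lambda t}P_\infty\{S>t\}\,dt .
\]
Since $P_t\{S>t\}=P_\infty\{S>t\}$, the criterion \eqref{criterion} is
\begin{equation}\label{J}
J(S)=\sup_{\pi,\lambda}\frac{\pi\E_0S+(1-\pi)\lambda n_S(\lambda)}{\pi+(1-\pi)\lambda d_S(\lambda)}
=\max\left\{\E_0S,\ \sup_{\lambda>0}\frac{n_S(\lambda)}{d_S(\lambda)}\right\}.
\end{equation}
A stopping time is \emph{minimax} if it minimizes $J$ over $\cT_\gamma$.

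A linear change of time preserves the family of priors and replaces $(\mu,\gamma)$ by $(\sqrt2,\mu^2\gamma/2)$.
Hence, as in \cite{BM}, we take $\mu=\sqrt2$ from now on.
The likelihood ratio is then $L_t=\exp(\sqrt2X_t-t)$.
For $0\le r<A$, the \emph{Shiryaev--Roberts procedure} with head start $r$ and threshold $A$ is
\[
T_{r,A}=\inf\{t\ge0:R_t=A\},
\qquad\text{where}\quad
R_t=L_t\left(r+\int_0^t\frac{ds}{L_s}\right).
\]

\section{Background and notation}\label{S background}

Under $P_\infty$, the process $R$ solves $dR_t=dt+\sqrt2R_t\,dX_t$, so its generator is
\[
\cL f(y)=y^2f''(y)+f'(y).
\]
After the change, the generator is $\cL f+2yf'$.
For $y\ge0$, let
\[
F(y)=\int_0^\infty e^{-s}\log(1+ys)\,ds,
\qquad
p(y)=\int_0^\infty\frac{e^{-s}}{1+ys}\,ds .
\]
Thus $F(y)=e^{1/y}E_1(1/y)$, where $E_1$ is the exponential integral.
The function $F$ is concave and increases from $0$ to $\infty$, while $p$ is convex and decreases from $1$ to $0$.
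Integration by parts and differentiation give
\begin{equation}\label{Fp}
F=yp,\qquad yF'=1-p,\qquad y^2p'=1-p-F,\qquad \cL F=1-2yF'=2p-1 .
\end{equation}

Fix $0\le r<A$ and write $T=T_{r,A}$.
Since $\cL y=1$ and $\cL F+2yF'=1$, Dynkin's formula gives
\begin{equation}\label{means}
\E_\infty T=A-r,\qquad
\E_t(T-t)^+=\E_\infty\left[\big(F(A)-F(R_t)\big)\chi_{\{T>t\}}\right].
\end{equation}
We introduce
\[
G_\lambda f=\E_\infty\left[\int_0^Te^{-\lambda t}f(R_t)\,dt\right],
\qquad
\Pi(y)=F(y)-F(r),
\qquad
h(\lambda)=G_\lambda\Pi .
\]
Then $d_T(\lambda)=G_\lambda1$, and \eqref{means} shows that
\begin{equation}\label{ratio}
\E_0T=\Pi(A),\qquad
\frac{n_T(\lambda)}{d_T(\lambda)}=\Pi(A)-\frac{h(\lambda)}{G_\lambda1}.
\end{equation}
If $f\in C^1[0,A]$ has a bounded, piecewise continuous second derivative and $f(r)=0$, then It\^o's formula gives
\begin{equation}\label{dynkin}
G_\lambda\cL f=\lambda G_\lambda f+f(A)\,\E_\infty e^{-\lambda T}\qquad\forall\lambda\ge0 .
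\end{equation}

By \eqref{Fp}, the function
\[
v(y)=\int_r^y\big(1-F(r)-p(z)\big)dz
\]
solves $\cL v=\Pi$, and therefore $h(0)=v(A)$.
The head start $r_*=r_*(\gamma)$ of \cite{BM} is defined by the conditions $A=r+\gamma$ and $h(0)=0$, that is, by
\begin{equation}\label{rstar}
F(r)+\frac1\gamma\int_r^{r+\gamma}p(z)\,dz=1 .
\end{equation}
This equation has a unique root, which is positive and strictly increasing in $\gamma$ (Lemma \ref{L shape}).
We write $T_*=T_{r_*,r_*+\gamma}$.
Up to a change of sign in the notation, the conjecture of \cite{BM} is that, for $T=T_*$,
\begin{equation}\label{conj}
h(\lambda)\ge0\qquad\forall\lambda>0 .
\end{equation}

Finally, the solution of $\cL Z=f$ with $Z(r)=Z'(r)=0$, where $r>0$, is
\[
\cI f(y)=\int_r^y\frac{f(z)}{z^2}\,\phi(z,y)\,dz,
\qquad
\phi(z,y)=e^{-1/z}\int_z^ye^{1/x}dx .
\]
The fundamental solution $\phi(z,y)$ is positive for $z<y$, and every smooth $f$ with $f(r)=0$ satisfies
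\begin{equation}\label{variation}
f(y)=f'(r)\phi(r,y)+\cI\cL f(y).
\end{equation}

\section{Main results}\label{S results}

All statements in this section are proved in Section \ref{S proofs}.
Define $\rho$ and $\gamma_0$ by
\begin{equation}\label{gamma0}
p(\rho)=\frac12,
\qquad
\frac1{\gamma_0}\int_\rho^{\rho+\gamma_0}p(z)\,dz=1-\frac\rho2 .
\end{equation}
One has $\rho=1.639\ldots$, so that $0<1-\rho/2<1/2$ and $\gamma_0$ is well defined.
Numerically, $\gamma_0\approx29.4$.
Since $F(\rho)=\rho/2$, we have $r_*(\gamma_0)=\rho$.
Thus $\gamma\le\gamma_0$ if and only if $r_*(\gamma)\le\rho$.

We start with the lower bound of \cite{BM} (see also \cite{FS}). It is not new, and a short proof is included for completeness.

\begin{prop}\label{P lower}
Every $S\in\cT_\gamma$ satisfies $J(S)\ge F(r_*+\gamma)-F(r_*)$.
\end{prop}

By \eqref{J} and \eqref{ratio}, the procedure $T_*$ attains this bound exactly when \eqref{conj} holds.
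Our first theorem decides when this is the case.

\begin{teo}\label{T conj}
The inequality \eqref{conj} holds if and only if $\gamma\le\gamma_0$.
If $\gamma>\gamma_0$, then $h(\lambda)<0$ for every sufficiently large $\lambda$.
\end{teo}

The failure of \eqref{conj} shows only that $T_*$ misses one particular lower bound.
The second theorem shows that optimality is really lost, for all head starts.

\begin{teo}\label{T minimax}
The following alternative holds:
\begin{itemize}
\item[a)] If $\gamma\le\gamma_0$, then $T_*$ is minimax, and
\[
\min_{S\in\cT_\gamma}J(S)=F(r_*+\gamma)-F(r_*).
\]
\item[b)] If $\gamma>\gamma_0$, then for every $r\ge0$ and $A\ge r+\gamma$ there is a randomized stopping time $S\in\cT_\gamma$ with $J(S)<J(T_{r,A})$.
\end{itemize}
\end{teo}

The threshold has a simple meaning.
By \eqref{means} and \eqref{Fp}, the conditional delay of $T_*$ for a change at time $t$ has derivative $1-2p(r_*)$ at $t=0$.
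When $r_*>\rho$, a change shortly after the start is harder to detect than a change at the start, and priors with large $\lambda$ exploit this.
Theorem \ref{T conj} says that there is no other obstruction.

\section{Examples}\label{S examples}

The table gives rounded values of the head start and of the lower bound.
It is only illustrative and is not used in the proofs.
\[
\begin{array}{c|cccc}
\gamma&5&20&\gamma_0&100\\ \hline
r_*&1.07&1.52&1.64&1.94\\
F(r_*+\gamma)-F(r_*)&1.01&1.87&2.16&3.19
\end{array}
\]

\underline{Example 1:}
Let $\gamma\le20$.
Since $yF'=1-p$ is increasing, the values \eqref{values} below give
\[
F(11.64)\ge F(8)+\big(1-p(8)\big)\log\frac{11.64}8>2.12 .
\]
By convexity, the mean of $p$ over $[\rho,\rho+20]$ is at least $p(\rho+10)\ge p(11.64)>0.182>1-\rho/2$.
Hence $\gamma_0>20$, and $T_*$ is minimax.
In the original units, this covers a drift $\mu=0.1$ with any mean time to false alarm up to $4000$.

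\underline{Example 2:}
Let $\gamma\ge31$.
Lemma \ref{L threshold} shows that $\gamma_0<32-\rho<31$.
Hence the conjecture fails, and no procedure $T_{r,A}$ is minimax.
For $\mu=1$, this applies to every mean time to false alarm of at least $62$.

\section{Proofs}\label{S proofs}

\subsection{Some preliminary results}

We use repeatedly the \emph{likelihood ratio comparison}: if $f_1,f_2$ are probability densities on an interval, with respect to the same measure, and $f_1/f_2$ is non-decreasing, then every non-decreasing function has at least as large a mean under $f_1$ as under $f_2$.

Define the functions $w$ and $\theta$ by
\[
w=\frac1{F'}=\frac y{1-p}=1+y+y\theta .
\]
From \eqref{Fp} one obtains successively
\begin{equation}\label{wtheta}
wp=1+y\theta,\qquad wp'=-\theta,\qquad yw'=w(1-\theta),\qquad 1-Fw'=\theta w(2p-1).
\end{equation}

\begin{lemma}\label{L shape}
\begin{itemize}
\item[a)] The functions $\theta$ and $w'-1$ are positive, decreasing and convex, with $\theta<1$ and $w'\le2$ on $]0,\infty[$. The function $y\theta$ is increasing, and $m=-\theta'/(w'-1)$ is non-increasing.
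\item[b)] Equation \eqref{rstar} has a unique root $r_*(\gamma)$. It is positive and strictly increasing in $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
$F'(y)=\int_0^\infty e^{-s}(y+1/s)^{-1}ds$ is a Stieltjes function.
The reciprocal of a non-zero Stieltjes function is a complete Bernstein function, that is, it has the form $a+by+\int\frac y{y+t}\sigma(dt)$ with $a,b\ge0$ and $\sigma$ a positive measure on $]0,\infty[$ (see \cite[Theorems 6.2 and 7.3]{SSV}).
For $w$ we have $a=w(0)=1$ and $b=\lim_{y\to\infty}w/y=1$. Therefore
\[
\theta=\int\frac{\sigma(dt)}{y+t},\qquad
-\theta'=\int\frac{\sigma(dt)}{(y+t)^2},\qquad
w'-1=\int\frac{t\,\sigma(dt)}{(y+t)^2}.
\]
Also $w'(0)=-F''(0)=2$, so $\sigma\ne0$, and $\theta<1$ follows from $w'>0$ and \eqref{wtheta}.
The number $1/m(y)$ is the mean of $t$ under the probability proportional to $(y+t)^{-2}\sigma(dt)$.
It is non-decreasing in $y$ by the likelihood ratio comparison.
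The other claims in {\it (a)} can be read from the representation.

The derivative in $r$ of the left-hand side of \eqref{rstar} is at least $F'(r)+p'(r)=(1-\theta(r))F'(r)>0$.
That side is less than $1$ at $r=0$, tends to $\infty$ with $r$, and is strictly decreasing in $\gamma$.
This proves {\it (b)}.
\end{proof}

The only numerical input in the proofs is a short list of values of the exponential integral.
They can be checked with its power series or with the tables in \cite[Chapter 5]{AS}.
Equalities are up to an error of $10^{-7}$:
\begin{equation}\label{values}
\begin{gathered}
F(\tfrac14)=0.2063456,\quad F(\tfrac12)=0.3613286,\quad F(\tfrac23)=0.4482567,\\
F(1)=0.5963474,\quad F(\tfrac54)=0.6912454,\\
F(2)<0.9230,\quad 1.8395<F(8)<1.8396,\quad F(32)<3.0123,\\
p(1/0.61)<0.49999,\quad p(1/0.6101)>0.50001 .
\end{gathered}
\end{equation}
In particular, $0.61<1/\rho<0.6101$ and $0.8195<F(\rho)<0.8197$.
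By \eqref{wtheta} and the identity $-y\theta'=1+\theta-w'$, the numbers $w$, $\theta$, $w'$, $\theta'$ are rational functions of $y$ and $F(y)$.
Since $w(\rho)=2\rho$, we find
\begin{equation}\label{derived}
\begin{gathered}
2\theta(\rho)=2-\tfrac2\rho>0.779,\qquad
w'(\rho)=\tfrac2\rho>1.22,\qquad
-\theta'(\rho)=\tfrac1\rho\big(2-\tfrac3\rho\big)>0.103,\\
w(\tfrac54)>2.796,\qquad 0.4371<\theta(\tfrac54)<0.4372,\qquad 1-p(\tfrac54)>0.447 .
\end{gathered}
\end{equation}

\begin{lemma}\label{L convex}
$-2\theta'(y)+3.4\big(1-F(\rho)w'(y)\big)\ge0$ for every $y\in\,]0,\rho]$.
\end{lemma}

\begin{proof}
Since $F(\rho)<0.82$, the expression is at least $0.612-(w'-1)(2.788-2m)$.
On each of the intervals below, bound $w'-1$ by its value at the left endpoint and $m$ by its value at the right endpoint:
\[
\begin{array}{c|ccccc}
&]0,\frac14]&[\frac14,\frac12]&[\frac12,\frac23]&[\frac23,1]&[1,\rho]\\[2pt] \hline
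w'-1\le&1&0.565&0.422&0.367&0.295\\
m\ge&1.14&0.87&0.76&0.61&0.46\\
(w'-1)(2.788-2m)\le&0.51&0.60&0.54&0.58&0.56
\end{array}
\]
All entries of the last row are smaller than $0.612$.
\end{proof}

\begin{lemma}\label{L threshold}
We have $\rho+\gamma_0<32$.
If $r=r_*(\gamma)\in[\frac54,\rho]$, then $r+\gamma<20r$.
\end{lemma}

\begin{proof}
Notice that $p(y)\,dy=F(y)\,d\log y$, and that $F$ is a convex function of $\log y$, because $yF'=1-p$ increases.
So the trapezoidal rule in $\log y$, with nodes $\rho,2,8,32$, gives an upper bound:
\[
\int_\rho^{32}p\,dy<5.46<(1-F(\rho))(32-\rho).
\]
As $p$ is decreasing, this proves the first claim.

Let $k(r)=F(r)+\frac1{19}\int_1^{20}p(rx)\,dx$.
Since $20\rho>32$, we have $k(\rho)<1$.
By \eqref{wtheta}, $-yp'=\theta(1-p)\le\theta$.
Hence, for $r\ge\frac54$, \eqref{derived} gives $rk'(r)\ge1-p(r)-\theta(r)>0$.
So $k(r)<1$ on $[\frac54,\rho]$, and comparison with \eqref{rstar} gives $\gamma<19r$.
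\end{proof}

\begin{lemma}\label{L constants}
Let $r\in[\frac54,\rho]$, and set
\[
q=r^2\theta(r),\qquad \Delta=F(\rho)-F(r),\qquad \beta=2\theta(r)+3.91\Delta .
\]
Then $\beta+0.187q-1/q>0$.
\end{lemma}

\begin{proof}
Regard $q$ as a function of $F(r)$, and let a dot denote the corresponding derivative $w\frac d{dr}$.
By \eqref{wtheta}, $q=Fw-r$, and $Fw'\le1$ on $]0,\rho]$. Hence
\[
\dot q=Fww',\qquad \ddot q=ww'(1+Fw')+Fw^2w''\le2ww' .
\]
On $[\frac54,\rho]$ we have $F^2ww'>1.6$, while $q\le\rho^2-\rho<1.05$.
So $2\dot q^2>q\ddot q$, which means that $1/q$ is a convex function of $\Delta$.
At $r=\rho$ we have $\Delta=0$ and $1/q<0.955$.
At $r=\frac54$ we have $0.1282<\Delta<0.129$ and $1/q<1.465$.
Thus, on the whole interval,
\[
1/q\le0.955+3.98\Delta .
\]
Next, $\rho-r\ge w(\frac54)\Delta$, so convexity of $\theta$ and \eqref{derived} give $2\theta(r)\ge0.779+0.57\Delta$.
Finally, $(1.2q-1)^2\ge0$ implies $0.187q\ge0.3116-0.13/q$.
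Adding up,
\[
\beta+0.187q-\frac1q\ \ge\ 1.0906+4.48\Delta-1.13\,(0.955+3.98\Delta)\ \ge\ 0.011-0.018\Delta>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P lower}}

Let $Y^\lambda_s=\int_0^se^{-\lambda t}\frac{L_s}{L_t}dt$.
For $s\ge t$ we have $P_t\{S>s\}=\E_\infty[\frac{L_s}{L_t}\chi_{\{S>s\}}]$, so Tonelli's theorem gives
\begin{equation}\label{change}
\E_0S=\E_\infty\int_0^SL_s\,ds,\qquad
n_S(\lambda)=\E_\infty\int_0^SY_s^\lambda\,ds,\qquad
d_S(\lambda)=\E_\infty\int_0^Se^{-\lambda s}ds .
\end{equation}

Take $r=r_*$ and $A=r+\gamma$.
The function $\Psi(y)=\int_r^yF(z)\,dz$ is convex, and $\cL\Psi=y$ by \eqref{Fp}.
The process $R$ has moments of all orders, locally uniformly in time.
So, for a bounded stopping time $\tau$, It\^o's formula and Jensen's inequality give
\[
\E_\infty\int_0^\tau R_s\,ds=\E_\infty\Psi(R_\tau)\ge\Psi(\E_\infty R_\tau)=\Psi(r+\E_\infty\tau).
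\]
By monotone convergence, the inequality between the extreme terms holds whenever $\E_\infty\tau<\infty$.
Apply it to $\tau=S\wedge\zeta$, where $\zeta$ is an independent exponential variable with rate $\lambda$, so that $\E_\infty\tau=d_S(\lambda)$.
Since $rL_s+Y_s^\lambda\ge e^{-\lambda s}R_s$, we obtain
\[
J(S)\big(r+d_S(\lambda)\big)\ge r\E_0S+n_S(\lambda)\ge\E_\infty\int_0^\tau R_s\,ds\ge\Psi\big(r+d_S(\lambda)\big).
\]
As $\lambda$ varies, $d_S(\lambda)$ takes every value in $]0,\gamma[$.
Therefore $J(S)\ge\Psi(A)/A$.
Integration by parts and \eqref{rstar} give
\[
\Psi(A)=AF(A)-rF(r)-\int_r^A(1-p)\,dy=A\big(F(A)-F(r)\big),
\]
which ends the proof.

\subsection{Proof of Theorem \ref{T conj}}

Throughout this subsection $r=r_*$, $A=r+\gamma$ and $T=T_*$, so that $v(r)=v(A)=0$.
Applying \eqref{dynkin} to $v$ and to $\Pi$, we get
\begin{equation}\label{two}
G_\lambda v=\frac{h(\lambda)}\lambda,
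\qquad
G_\lambda(2p-1)=\lambda h(\lambda)+\Pi(A)\,\E_\infty e^{-\lambda T}.
\end{equation}

For every continuous $f$, $\lambda G_\lambda f\to f(r)$ as $\lambda\to\infty$.
Using in \eqref{dynkin} a smooth $f\ge0$ that vanishes near $r$ and has $f(A)=1$, we see that $\lambda\E_\infty e^{-\lambda T}\to0$.
Hence
\[
\lim_{\lambda\to\infty}\lambda^2h(\lambda)=2p(r)-1 .
\]
This is negative when $r>\rho$, which proves the Theorem for $\gamma>\gamma_0$.

From now on $r\le\rho$.
Let $q=r^2\theta(r)=F(r)w(r)-r$, and consider
\[
V=v+q\Pi .
\]
Then $V(r)=0$, and
\begin{equation}\label{omega}
\omega(y):=w(y)V'(y)=y-F(r)w(y)+q=\int_r^y\big(1-F(r)w'(z)\big)dz ,
\end{equation}
so $V$ has a double zero at $r$.
By \eqref{wtheta} and $r\le\rho$, the integrand in \eqref{omega} is non-negative at $z=r$.
By Lemma \ref{L shape}, it is increasing and concave.
In particular, $\omega$ is convex, and $V\ge0$ on $[r,A]$.
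Further, \eqref{two} gives
\begin{equation}\label{GV}
G_\lambda V=\Big(q+\frac1\lambda\Big)h(\lambda).
\end{equation}

For small head starts, $V$ itself serves as a test function.

\begin{lemma}\label{L small}
If $r\le\frac54$, then \eqref{conj} holds.
\end{lemma}

\begin{proof}
By \eqref{wtheta},
\[
\omega(0)=q-F(r)=\frac r{w(r)}\Big(r\theta(r)\big(r+r\theta(r)\big)-1\Big).
\]
The product $r\theta\,(r+r\theta)$ increases with $r$, and it is less than $0.99$ at $r=\frac54$.
So $\omega(0)\le0=\omega(r)$, and convexity gives $\omega\le0$ on $[0,r]$.
Hence $V\ge0$ on $[0,A]$, and the Lemma follows from \eqref{GV}.
\end{proof}

When $r$ is close to $\rho$, the function $V$ takes negative values to the left of $r$.
We will compensate for this by adding $\cL\Pi=2p-1$, at the cost of the boundary term in \eqref{two}.
The next Lemma provides the margin that pays for this term.

\begin{lemma}\label{L right}
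If $r\in[\frac54,\rho]$, then $\cI V(A)\ge0.055\,q\,\cI\Pi(A)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{quadratic}
V(y)\ge q\,u^2\,\Pi(y),\qquad\text{where } u=\frac{y-r}\gamma,\quad y\in\,]r,A].
\end{equation}
The ratio $V(y)/\Pi(y)$ is the mean of $\omega(r+xu\gamma)$ under the density on $x\in\,]0,1[$ proportional to $1/w(r+xu\gamma)$.
Since $\omega'$ is concave and $\omega'(r)\ge0$, the function $\omega(z)/(z-r)^2$ is non-increasing for $z>r$.
Thus $\omega(r+xu\gamma)\ge u^2\omega(r+x\gamma)$.
Also,
\[
\frac{z\,w'(r+z)}{w(r+z)}=\frac z{r+z}\big(1-\theta(r+z)\big)
\]
increases with $z$, so $w(r+x\gamma)/w(r+xu\gamma)$ is non-decreasing in $x$.
As $\omega$ increases on $[r,A]$, the likelihood ratio comparison gives $V(y)/\Pi(y)\ge u^2V(A)/\Pi(A)$.
Since $v(A)=0$, this is \eqref{quadratic}.

It remains to show that $u^2$ has mean at least $0.055$ under the density on $]r,A[$ proportional to $\Pi(y)\phi(y,A)/y^2$.
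The function $\Pi(y)/\log(y/r)$ is increasing, because $F$ is convex in $\log y$.
So is
\[
\frac{\phi(y,A)}{A-y}=\int_0^1\exp\Big(\frac1{y+x(A-y)}-\frac1y\Big)dx .
\]
Hence the mean does not increase if we use the weight $\log(y/r)(A-y)/y^2$ instead.
In the variable $u$, this weight is proportional to $(1-u)\,k(u\gamma/r)$, where $k(z)=\log(1+z)/(1+z)^2$.
The function
\[
\frac{zk'(z)}{k(z)}=\frac z{(1+z)\log(1+z)}-\frac{2z}{1+z}
\]
is decreasing.
So, by one more likelihood ratio comparison, the mean is non-increasing in $\gamma/r$.
By Lemma \ref{L threshold}, it suffices to compute it for $\gamma/r=19$.
With $\ell=\log20$, it equals
\[
\frac{\int_1^{20}(x-1)^2(20-x)x^{-2}\log x\,dx}{19^2\int_1^{20}(20-x)x^{-2}\log x\,dx}
=\frac{239\ell-20.5\ell^2-299.25}{361\,(19-\ell-\ell^2/2)}>\frac{232}{4160}>0.055 .\qedhere
\]
\end{proof}

For $r\in[\frac54,\rho]$, and with $\Delta$, $\beta$ as in Lemma \ref{L constants}, our test function is
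\[
W=2p-1+\beta\,\Pi+3.4\,V .
\]

\begin{lemma}\label{L W}
$W\ge0$ on $[0,A]$.
\end{lemma}

\begin{proof}
Since $p'=-\theta F'$, we have $W(r)=2p(r)-2p(\rho)\ge2\theta(\rho)\Delta\ge0.779\Delta$.
By \eqref{wtheta} and \eqref{omega},
\[
w(y)W'(y)=3.91\Delta+\int_r^y\Big(-2\theta'(z)+3.4\big(1-F(r)w'(z)\big)\Big)dz .
\]
For $z\ge r$ the integrand is non-negative, so $W\ge0$ on $[r,A]$.

For $z\le r$, Lemma \ref{L convex} shows that the integrand is at least $3.4\Delta\,w'(z)$.
Set $w_0=w(r)-1.15$, so that $w_0>1.646$ by \eqref{derived}.
As $3.91=3.4\times1.15$, it follows that
\[
W'(y)\le3.4\Delta\Big(1-\frac{w_0}{w(y)}\Big)\qquad\forall y\in[0,r].
\]
On this interval $w'>1.22$, and the substitution $s=w(y)-w_0$ gives
\[
\int_0^r\Big(1-\frac{w_0}w\Big)^+dy
\le\frac1{1.22}\int_0^{1.15}\frac{s\,ds}{1.646+s}
=\frac{1.15-1.646\log\frac{2.796}{1.646}}{1.22}<0.228 .
\]
Therefore $W(y)\ge(0.779-3.4\times0.228)\Delta\ge0$ on $[0,r]$.
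\end{proof}

We can now finish the proof of the Theorem.
Let $Z=\cI W$ on $[r,A]$ and $Z=0$ on $[0,r]$.
Then $Z$ is continuously differentiable, and Lemma \ref{L W} shows that $Z\ge0$ and $\cL Z\le W$.
By \eqref{dynkin},
\[
G_\lambda W\ge Z(A)\,\E_\infty e^{-\lambda T}.
\]
Computing $G_\lambda W$ with \eqref{two} and \eqref{GV}, we obtain
\begin{equation}\label{final}
\Big(\lambda+\beta+3.4q+\frac{3.4}\lambda\Big)h(\lambda)\ \ge\ \big(Z(A)-\Pi(A)\big)\,\E_\infty e^{-\lambda T}.
\end{equation}
Since $v(A)=0$ and $v'(r)=-qF'(r)$, formula \eqref{variation} for $v$ and for $\Pi$ gives
\[
\cI\Pi(A)=qF'(r)\phi(r,A)>0,
\qquad
\cI(2p-1)(A)=\Pi(A)-\frac1q\,\cI\Pi(A).
\]
Hence, by Lemmata \ref{L right} and \ref{L constants},
\[
Z(A)-\Pi(A)\ge\Big(\beta+0.187q-\frac1q\Big)\cI\Pi(A)>0 .
\]
So \eqref{final} proves \eqref{conj} for $r\in[\frac54,\rho]$.
Together with Lemma \ref{L small}, this covers every $\gamma\le\gamma_0$.

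\subsection{Proof of Theorem \ref{T minimax}}

Statement {\it (a)} follows from Proposition \ref{P lower}, Theorem \ref{T conj}, and the equalities \eqref{J} and \eqref{ratio}.

To prove {\it (b)}, let $T=T_{r,A}$ with $A-r\ge\gamma>\gamma_0$, and write $C=J(T)$ and $j=n_T/d_T$.
By \eqref{ratio}, the function $j$ has the limits
\begin{equation}\label{limits}
j(0)=\E_0T-\frac{v(A)}{A-r},\qquad j(\infty)=\E_0T .
\end{equation}
For a stopping time $S$, set
\[
\Lambda_S(\lambda)=(1+\lambda)\big(n_S(\lambda)-Cd_S(\lambda)\big)\quad\text{for }0<\lambda<\infty,
\qquad
\Lambda_S(\infty)=\E_0S-C .
\]
Thus $\Lambda_T\le0$, and $\Lambda_S$ is affine with respect to randomization of $S$.
We will use the elementary bounds
\begin{equation}\label{dbounds}
1-\E_\infty e^{-S}\le(1+\lambda)d_S(\lambda)\le1+\E_\infty S .
\end{equation}

It is enough to find a set $\Sigma\subset\,]0,\infty]$ and a stopping time $S$ such that
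\begin{equation}\label{goal}
\sup_{\lambda\notin\Sigma}j(\lambda)<C,\qquad
\sup_{\lambda\in\Sigma}\Lambda_S(\lambda)<0,\qquad
J(S)<\infty,\qquad
\E_\infty T\le\E_\infty S<\infty .
\end{equation}
Indeed, \eqref{dbounds} then shows that $\Lambda_T$ is bounded away from zero outside $\Sigma$, and that $\Lambda_S$ is bounded above.
Let $S'$ use $S$ with a small probability and $T$ otherwise.
Then $S'\in\cT_\gamma$ and $\sup\Lambda_{S'}<0$, and \eqref{dbounds} gives $J(S')<C$.

We distinguish two cases.
In both, we use that $R$ depends continuously on the path of $X$, and that every non-empty open set of paths on a bounded interval has positive Wiener measure.

\medskip
{\bf Case (i): $j(0)<C$.}
Take $\Sigma=[\lambda_1,\infty]$, with $\lambda_1>0$ small enough for the first condition in \eqref{goal}.
For $n\in\mathbb N$, consider the event
\[
B=\{T>n,\ \ L_T\le L_t/n\ \text{ for all }t\le n\},
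\]
which is known at time $T$.

We claim that $P_\infty(B)>0$.
On $\{T>n+1\}$ we have $L_T\le AL_{n+1}/R_{n+1}$.
Along the path $L_t=e^{-kt}$, the statistic solves $R'=1-kR$.
So, for large $k$, it stays below $A$, and
\[
\frac{AL_{n+1}}{R_{n+1}L_t}\le\frac{Ak}{e^k-1}<\frac1n\qquad\forall t\le n .
\]
These strict inequalities persist for nearby paths on $[0,n+1]$, which proves the claim.

Let $T'=T+\chi_B$.
Then $d_{T'}\ge d_T$, and $\E_0T'-\E_0T\le P_\infty(B)/n$.
On $B$, splitting the integral at $t=n$ gives $Y_T^\lambda\le\frac1{n\lambda}+Ae^{-\lambda n}$.
So, by \eqref{change},
\[
n_{T'}(\lambda)-n_T(\lambda)\le\E_\infty\big[(Y_T^\lambda+e^{-\lambda T})\chi_B\big]\le\frac{A+2}{n\lambda}P_\infty(B).
\]
Hence $\Lambda_{T'}\le(1+1/\lambda_1)(A+2)P_\infty(B)/n$ on $\Sigma$.

The constant stopping time $T''=C/2$ has delay at most $C/2$.
By \eqref{dbounds}, $\Lambda_{T''}\le-\frac C2(1-e^{-C/2})$.
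Let $S$ use $T''$ with probability $P_\infty(B)/(1+A)$, and $T'$ otherwise.
Then $\E_\infty S\ge\E_\infty T$, and on $\Sigma$,
\[
\Lambda_S\le P_\infty(B)\left(\frac{(1+1/\lambda_1)(A+2)}n-\frac{C(1-e^{-C/2})}{2(1+A)}\right).
\]
This is negative for large $n$.
Also $J(S)\le F(A)+1+C/2$, so \eqref{goal} holds.

\medskip
{\bf Case (ii): $j(0)=C$.}
By \eqref{limits}, $v(A)\le0$.
If $v(A)=0$, then $r=r_*(A-r)$, and Theorem \ref{T conj} gives $C>\E_0T=j(0)$, a contradiction.
So $v(A)<0$, which implies $r>0$ and $j(\infty)<C$.
Take $\Sigma=\,]0,\lambda_2]$, with $\lambda_2<\infty$ large enough for the first condition in \eqref{goal}.

For small $\eta>0$, let $a=r\eta/(3A)$ and
\[
B_1=\{T<a,\ Y_T^0<\eta\},
\qquad
B_2=\{T>a,\ |R_a-r|<\eta,\ rL_a<\eta\}.
\]
We have $R_t=rL_t+Y_t^0$ and $rL_t=R_t\exp(-\int_0^tds/R_s)$.
In particular, every positive continuous function starting at $r$ is a possible path of $R$.
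The event $B_1$ occurs if $R>r/2$ on $[0,a]$ and $R_a>A$.
The event $B_2$ occurs if $R$ stays below $A$, is very small on $[a/3,2a/3]$, and returns close to $r$ at time $a$.
So both events have positive probability.
By independent thinning, we replace them by subevents with the same $P_\infty$-probability $\delta>0$.

Define $S$ as follows.
On $B_1$, do not stop at $T$, but run a new copy of $T_{r-\eta,A}$ on the subsequent increments of $X$.
On $B_2$, stop at time $a$.
Otherwise, stop at $T$.
By \eqref{means}, $\E_\infty T\le\E_\infty S<\infty$ and $J(S)\le2F(A)$.

By \eqref{change} and the strong Markov property, running a copy of $T_{y,A}$ from a stopping time $\tau$ adds to $n_S-Cd_S$ the conditional amount
\[
Y_\tau^\lambda\big(F(A)-F(y)\big)+e^{-\lambda\tau}k_\lambda(y),
\]
where, with $R$ started at $y$,
\[
k_\lambda(y)=\E_\infty\int_0^{T_{y,A}}e^{-\lambda t}\big(F(A)-F(R_t)-C\big)dt .
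\]
The mean time for $R$ to go from $y$ to $y'>y$ is $y'-y$.
Hence $k_\lambda$ is bounded and Lipschitz in $y$, uniformly for $\lambda\in\Sigma$.
So the terms with $k_\lambda$ added on $B_1$ and removed on $B_2$ cancel up to $\delta\,O(\eta)$.
Further, $Y_T^\lambda\le\eta$ on $B_1$, while $Y_a^\lambda\ge e^{-\lambda_2a}(r-2\eta)$ on $B_2$.
Therefore, uniformly on $\Sigma$,
\[
\frac{\Lambda_S(\lambda)-\Lambda_T(\lambda)}{1+\lambda}\le\delta\Big(-r\big(F(A)-F(r)\big)+O(\eta)\Big).
\]
For small $\eta$ this gives \eqref{goal}, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem{BM} T.~Banerjee and G.~V. Moustakides. Minimax optimality of Shiryaev--Roberts procedure for quickest drift change detection of a Brownian motion. \emph{Sequential Anal.}, 36:355--369, 2017.

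\bibitem{Be} M.~Beibel. A note on Ritov's Bayes approach to the minimax property of the cusum procedure. \emph{Ann. Statist.}, 24:1804--1812, 1996.

\bibitem{FS} E.~A. Feinberg and A.~N. Shiryaev. Quickest detection of drift change for Brownian motion in generalized Bayesian and minimax settings. \emph{Statist. Decisions}, 24:445--470, 2006.

\bibitem{GNO} M.~Guerra, C.~Nunes and C.~Oliveira. Optimal stopping of one-dimensional diffusions with integral criteria. arXiv:1703.06178, 2017.

\bibitem{Lo} G.~Lorden. Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.}, 42:1897--1908, 1971.

\bibitem{Mo} G.~V. Moustakides. Optimal stopping times for detecting changes in distributions. \emph{Ann. Statist.}, 14:1379--1387, 1986.

\bibitem{MPT} G.~V. Moustakides, A.~S. Polunchenko and A.~G. Tartakovsky. A numerical approach to performance analysis of quickest change-point detection procedures. \emph{Statist. Sinica}, 21:571--596, 2011.

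\bibitem{PS} G.~Peskir and A.~N. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{Po} M.~Pollak. Optimal detection of a change in distribution. \emph{Ann. Statist.}, 13:206--227, 1985.

\bibitem{PT} A.~S. Polunchenko and A.~G. Tartakovsky. On optimality of the Shiryaev--Roberts procedure for detecting a change in distribution. \emph{Ann. Statist.}, 38:3445--3457, 2010.

\bibitem{Ro} S.~W. Roberts. A comparison of some control chart procedures. \emph{Technometrics}, 8:411--430, 1966.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein Functions: Theory and Applications}. De Gruyter, second edition, 2012.

\bibitem{Sh63} A.~N. Shiryaev. On optimum methods in quickest detection problems. \emph{Theory Probab. Appl.}, 8:22--46, 1963.

\bibitem{Sh96} A.~N. Shiryaev. Minimax optimality of the method of cumulative sums (cusum) in the case of continuous time. \emph{Russian Math. Surveys}, 51:750--751, 1996.

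\bibitem{TPP} A.~G. Tartakovsky, M.~Pollak and A.~S. Polunchenko. Third-order asymptotic optimality of the generalized Shiryaev--Roberts changepoint detection procedures. \emph{Theory Probab. Appl.}, 56:457--484, 2012.

\end{thebibliography}

\end{document}
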